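\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}_{d-1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Har}{\mathcal{H}}

\title{The time and place of closest reach of an isotropic L\'evy process: capacities and random flights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kyprianou, Rivero and Satitkanitkul found the law of the point at which an isotropic stable process in $\R^d$, $d\ge2$, comes nearest to the origin. We find the joint law of this point and of the time at which it is visited, for every isotropic L\'evy process. The horizon is exponential or, for a transient process, infinite. The answer takes two forms. In the first, the starting point is joined to the point of closest reach by a random flight with Poissonian changes of direction, followed by a half-space Wiener--Hopf factor. The second gives each spherical harmonic of the law by quadratures. Both are computed from the capacities of balls. For the stable process we obtain a space-time version of the known formula, and we show that the Poisson kernel appearing in that formula characterises stability.
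\end{abstract}

\section{Introduction and main results}

Throughout, $d\geq2$ and $X=(X_t,t\ge0)$ is a L\'evy process in $\R^d$, whose law when started from $x$ is $\Prob_x$. Our only assumption is that $X$ is isotropic, so that
\[
\E_0[\e^{\ii\xi\cdot X_t}]=\e^{-t\psi(|\xi|)},\qquad \xi\in\R^d,\ t\ge0,
\]
for a function $\psi\ge0$. The stable process of index $\alpha\in(0,2)$ has $\psi(k)=k^\alpha$.

Call $q\geq0$ \emph{admissible} if $q>0$ or if $X$ is transient. For such $q$, let $\ee_q$ be an independent exponential time of rate $q$, with $\ee_0=\infty$. The \emph{point of closest reach} $Z$ is the point of least norm in the closure of $\{X_t:t<\ee_q\}$. The \emph{time of closest reach} $G$ is the time at which $Z\in\{X_{G-},X_G\}$. Lemma \ref{paths} shows that both are well defined under $\Prob_x$, $x\ne0$, with one exception: a compound Poisson process (possibly constant) occupies $Z$ for a whole subinterval of $[0,\ee_q)$. In that case we pick $G$ from this interval according to the arcsine law. Our starting point is the following result.

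\begin{theorem}[Kyprianou--Rivero--Satitkanitkul \cite{KRS}]\label{KRSthm}
If $\psi(k)=k^\alpha$, $\alpha\in(0,2)$, and $q=0$, then
\[
\Prob_x(Z\in\dd z)=\frac{\pi^{-d/2}\,\Gamma(d/2)^2}{\Gamma((d-\alpha)/2)\Gamma(\alpha/2)}\,
\frac{(|x|^2-|z|^2)^{\alpha/2}}{|x-z|^d|z|^\alpha}\,\dd z,\qquad 0<|z|<|x|.
\]
\end{theorem}

The radial marginal goes back to \cite{BGR}, and a one-dimensional version is in \cite{Deep2}. Later, Kyprianou, Medina and Pardo \cite{KMP} treated the closest reach of the isotropic stable process to a hyperplane. Kyprianou, Motala and Rivero \cite{KMR} decomposed a self-similar Markov process at its point of closest reach, whose law enters their work as a ladder potential that is in general not computed. All of these works rely on scaling. Without it, one has estimates for hitting probabilities of balls; see \cite{GK} for unimodal processes. We know of no earlier formula for the law of $Z$ for general $\psi$, nor for the law of $(G,Z)$ in the stable case.

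We shall remove the scaling assumption and include the time. Write $\B_r$ for the open ball of radius $r$ about the origin, $\sigma$ for the uniform probability on the unit sphere $\Sp$, $\omega_d$ for the area of $\Sp$, and $\arg z=z/|z|$. Let $\Har_\ell$ be the space of homogeneous harmonic polynomials of degree $\ell$. Let $P_\ell$ be the associated Gegenbauer polynomial, with $P_\ell(1)=1$, so that
\begin{equation}\label{three}
tP_\ell(t)=(1-w_\ell)P_{\ell+1}(t)+w_\ell P_{\ell-1}(t),\qquad w_0=0,\quad w_\ell=\frac{\ell}{2\ell+d-2}\quad(\ell\ge1).
\end{equation}
Put $c_0=1$ and $c_\ell=d(d+2)\cdots(d+2\ell-2)$. Our Fourier transform is $\hat g(\xi)=\int\e^{\ii\xi\cdot x}g(x)\dd x$.

With $\tau_r=\inf\{t>0:|X_t|<r\}$, the $\lambda$-capacity of $\B_r$ is
\[
C^\lambda(r)=\lambda\int_{\R^d}\E_x[\e^{-\lambda\tau_r}]\,\dd x,\qquad\lambda>0,
\]
and $C^0=\lim_{\lambda\downarrow0}C^\lambda$ if $X$ is transient. For admissible $\lambda$ define, using the right derivative,
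\begin{equation}\label{rec}
a_0^\lambda=\sqrt{(C^\lambda)'},\qquad
C^\lambda_\ell(r)=\int_0^ra^\lambda_\ell(t)^2\,\dd t,\qquad
a^\lambda_{\ell+1}=C^\lambda_\ell/a^\lambda_\ell,\qquad\ell\ge0.
\end{equation}
Section \ref{approx} shows that these functions are finite and positive on $(0,\infty)$, and that $C^\lambda_0=C^\lambda$. We drop the superscript when it is clear from the context.

Now let $\lambda>0$ and put
\begin{equation}\label{eta}
\eta_\ell(r)=\log\frac{c_\ell\,a_\ell(r)}{\sqrt{\lambda\omega_d}\;r^{\ell+(d-1)/2}}.
\end{equation}
We shall prove that there is a positive measure $\Lambda=\Lambda^\lambda$ on $(0,\infty)\times[-1,1]$ with
\begin{equation}\label{Lambda}
\int_{(r,\infty)\times[-1,1]}P_\ell(t)\,\Lambda(\dd u,\dd t)=(1-w_\ell)\eta_\ell(r)-w_\ell\,\eta_{\ell-1}(r),\qquad r>0,\ \ell\ge0.
\end{equation}
It defines a random flight as follows. Given $r>0$ and $\theta\in\Sp$, let $(r_1,t_1),\dots,(r_n,t_n)$ be the finitely many points of a Poisson process on $(r,\infty)\times[-1,1]$ with intensity $\Lambda$, listed so that $r_1\le\dots\le r_n$. (The order of ties will not matter.) Put $\theta_0=\theta$, and choose $\theta_j$ uniformly among the unit vectors with $\theta_j\cdot\theta_{j-1}=t_j$. Finally, set
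\begin{equation}\label{D}
D^\lambda_{r,\theta}=\sum_{j=1}^n r_j(\theta_j-\theta_{j-1})+M_{\theta_n}.
\end{equation}
Here the last term is sampled, given everything else, from the classical Wiener--Hopf factor of a half-space:
\begin{equation}\label{M}
\mathbf E[\e^{\ii\xi\cdot M_\vartheta}]=\exp\left\{\int_0^\infty\frac{\e^{-\lambda t}}{t}\,\E_0\big[\e^{\ii\xi\cdot X_t}-1;\ \vartheta\cdot X_t>0\big]\,\dd t\right\},\qquad\vartheta\in\Sp.
\end{equation}

\begin{theorem}[Time and place of closest reach]\label{main1}
Let $X$ be any isotropic L\'evy process. For every $\lambda>0$ there is a unique positive measure $\Lambda^\lambda$ satisfying \eqref{Lambda}. If $q>0$, $p\ge0$ and $\lambda=p+q$, then for Borel $F\ge0$,
\begin{align}
&\int_{\R^d}\E_x\big[\e^{-pG}F(x,Z,X_{\ee_q})\big]\,\dd x\notag\\
&\qquad=\frac1\lambda\int_0^\infty a_0^q(r)\,a_0^\lambda(r)\,\dd r\int_{\Sp}\sigma(\dd\theta)\,
\mathbf E\big[F\big(r\theta+D^\lambda_{r,\theta},\ r\theta,\ r\theta+\tilde D^q_{r,\theta}\big)\big],\label{flight}
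\end{align}
where the two flights are independent. If $X$ is transient and $F$ does not depend on its last argument, the identity also holds for $q=0<p$.
\end{theorem}

Nothing is lost by integrating in $x$, because the law of $(G,Z)$ under $\Prob_x$ is weakly continuous in $x\ne0$ (Lemma \ref{paths}).

\begin{rem}
The following picture explains \eqref{D}, although the proof does not use it. The path before time $G$ avoids a ball which touches it at $Z$. Inflate this ball, keeping its tangent plane at $Z$ fixed, until it meets that path again, at radius $r_1$. The chord between the two contacts is $r_1(\theta_1-\theta_0)$. Discard the path between them and repeat from the new contact. Eventually the ball grows into a half-space, and what remains of the path contributes $M$. In this sense the theorem is a curved analogue of the Poissonian description of the convex minorant in \cite{PUB}. Conditional independence at a minimum is itself a classical phenomenon; see \cite{Millar}.
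\end{rem}

Our second main result is an analytic form of the law, which also covers $p=q=0$. For admissible $\lambda$ and $k\geq 0$, let $\phi_\ell=\phi_\ell^\lambda$ be the unique functions, bounded for bounded $r$, such that
\begin{equation}\label{phi}
\phi_0(r,k)=1-k^2\int_0^r\frac{a_1(t)}{a_0(t)}\,\phi_1(t,k)\,\dd t,\qquad
\phi_{\ell+1}(r,k)=\frac1{C_\ell(r)}\int_0^r\phi_\ell(t,k)\,\dd C_\ell(t).
\end{equation}
Thus $\phi_0$ solves the string equation $(C'\phi_0')'=-k^2C'\phi_0$, and is given by the power series \eqref{series}. Each further $\phi_\ell$ is a running average of its predecessor.

\begin{theorem}[Spherical harmonics of the closest reach]\label{main2}
Let $X$ be any isotropic L\'evy process, $q$ admissible, $p\ge0$ and $\lambda=p+q$. For $f\in C_c(0,\infty)$ and $Y\in\Har_\ell$, the bounded function
\[
x\mapsto\E_x\big[\e^{-pG}f(|Z|)\,Y(\arg Z)\big]
\]
is continuous on $\R^d\setminus\{0\}$, and its Fourier transform as a tempered distribution is the function
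\begin{equation}\label{harm}
\xi\mapsto\frac{\ii^\ell\,Y(\xi)}{\lambda+\psi(|\xi|)}\int_0^\infty f(r)\,a_0^q(r)\,a_\ell^\lambda(r)\,\phi^\lambda_\ell(r,|\xi|)\,\dd r .
\end{equation}
\end{theorem}

\begin{rem}\label{caprem}
The capacities are themselves computable from $\psi$. We recall from classical potential theory (\cite[Chapter II]{Bertoin}, \cite[Chapter 2]{FOT}) that, for admissible $\lambda$, we have $0<C^\lambda(r)<\infty$ and
\begin{equation}\label{kelvin}
\frac1{C^\lambda(r)}=\inf\left\{\frac1{(2\pi)^d}\int_{\R^d}\frac{|\hat g(\xi)|^2}{\lambda+\psi(|\xi|)}\,\dd\xi:\ g\in C_c^\infty(\B_r)\text{ radial},\ \int g=1\right\}.
\end{equation}
The energy integral takes this value at the normalised equilibrium measure, which is a probability on $\overline{\B}_r$. For $\lambda>0$, let $\mathsf L$ be the compression to $L^2(\B_r)$ of the Fourier multiplier $\psi/(\lambda+\psi)$. Then $0\le\mathsf L\le I$, and the spectral theorem turns \eqref{kelvin} into the convergent series $C^\lambda(r)=\lambda\sum_{n\ge0}\langle1,\mathsf L^n1\rangle$. We do not claim that the sum is elementary in general.
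\end{rem}

\begin{rem}
The class of processes cannot be enlarged. For any L\'evy process with exponent $\Psi$ and any $q>0$, the function $H_r(x)=\Prob_x(\tau_r<\ee_q)$ is the $q$-potential of a measure on $\overline{\B}_r$. Hence $\hat H_r(\xi)/\hat H_r(0)\to q/(q+\Psi(-\xi))$ as $r\downarrow0$. Each of \eqref{flight} and \eqref{harm} makes $H_r$ radial, and so forces isotropy.
\end{rem}

Theorem \ref{KRSthm} is the case of Theorem \ref{main2} in which $p=q=0$ and $C^0$ is a multiple of $r^{d-\alpha}$. When $p>0$ the capacity $C^p$ of the stable process is no longer a power, but we can still solve the whole recursion. Fix $\ell\geq0$ and put $\delta=d-\alpha+2\ell$. Take the Bessel process with generator $\partial_t^2+(\delta-1)t^{-1}\partial_t$, reflected at $0$ if $\delta<2$. Let $(R_n,n\geq0)$, with probabilities $\mathbf P_t$, be this process observed along an independent renewal sequence whose spacings have Laplace transform $u\mapsto p/(p+u^{\alpha/2})$. Put $T_r=\inf\{n\ge1:R_n>r\}$.

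\begin{theorem}[Space-time law for the stable process]\label{main3}
Let $\psi(k)=k^\alpha$, $\alpha\in(0,2)$, $q=0$ and $p>0$. For $x\ne0$, $Y\in\Har_\ell$ and $0<r<|x|$,
\begin{align*}
\E_x\big[\e^{-pG}\,Y(\arg Z);\,|Z|\in\dd r\big]
&=\frac{2\,\Gamma(d/2)\,Y(\arg x)}{\Gamma((d-\alpha)/2)\Gamma(\alpha/2)}\,\frac{r^{d-\alpha-1+\ell}}{|x|^{d-2+\ell}}\\
&\quad\times\Big((|x|^2-r^2)^{\frac\alpha2-1}-\mathbf E_r\big[(|x|^2-R_{T_r}^2)^{\frac\alpha2-1};\,R_{T_r}<|x|\big]\Big)\dd r .
\end{align*}
\end{theorem}

The first term alone is Theorem \ref{KRSthm}. The second carries all the information about time. Summing over the value of $T_r$ writes it as a series of positive integrals of the transition density of $R$.

In Theorem \ref{KRSthm}, the law of $\arg Z$ given $|Z|$ is the Newtonian Poisson kernel, whatever the value of $\alpha$. Its mean is $|Z|x/|x|^2$. One might suspect that this is so for all isotropic processes. It is not.

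\begin{cor}[The Poisson kernel characterises stability]\label{rigid}
Let $X$ be isotropic and transient, and let $q=0$. If $\E_x[\arg Z\mid|Z|\,]=|Z|x/|x|^2$ for every $x\ne0$, then $\psi(k)=ck^\alpha$ for some $c>0$ and $\alpha\in(0,2]$.
\end{cor}

Our last result gives processes without scaling for which the input to Theorem \ref{main2} is elementary. They are stable at small scales and Brownian at large scales.

\begin{proposition}[A solvable family without scaling]\label{example}
Let $d=3$ and $\alpha\in(0,2)$. Then
\[
\psi(k)=k^2\prod_{n\ge0}\frac{1+k^2/(2n+3-\alpha)^2}{1+k^2/(2n+1)^2}
\]
is the exponent of a transient subordinate Brownian motion, and $a_0^0(r)^2=4\pi(\tanh r)^{2-\alpha}$. In particular, $\psi(k)=\frac2\pi k\tanh(\frac{\pi k}2)$ has $C^0(r)=4\pi\log\cosh r$.
\end{proposition}

The proofs rest on one identity, Lemma \ref{commute}, which measures how far the decomposition at the radial minimum is from commuting with translations. Its radial component gives the random flight, and its harmonic components give \eqref{rec} and \eqref{phi}. The analytic structures that emerge are classical. The string equation belongs to Krein's theory \cite{DM}, and the step from $\ell$ to $\ell+1$ is a Darboux--Crum transformation \cite{Crum}. Related recursions and strings occur in the study of isotropic random fields \cite{LT,DZZ}, and Fourati \cite{Fourati} applied Krein's theory to fluctuations of L\'evy processes on the line. The concavity that lets us dispense with regularity assumptions is that of the volume of parallel sets, due to Kneser and Stach\'o; see \cite{Stacho,RW}.

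Section \ref{walk} solves the problem for a random walk with a smooth step density. Section \ref{approx} shows that the solution survives the passage to continuous time, and Section \ref{proofs} deduces Theorems \ref{main1} and \ref{main2}. Section \ref{stable} is devoted to the stable process. Corollary \ref{rigid} and Proposition \ref{example} are proved in Section \ref{last}.

\section{Radial fluctuation theory for random walks}\label{walk}

Fix $h\in(0,1]$. Let $W$ be an independent standard Brownian motion started from $0$, and put $S_n=X_{nh}+hW_{nh}$. The step density $\varpi$ of $S$ is radial and smooth, and it is bounded and integrable together with its derivatives. For $\lambda>0$ put $\beta=\e^{-\lambda h}$, $Qg=\beta\,\varpi*g$ and
\[
\Psi_h(\xi)=\Psi_h^\lambda(\xi)=\frac{1-\beta\hat\varpi(\xi)}h=\frac{1-\exp\{-h(\lambda+\psi(|\xi|)+h^2|\xi|^2/2)\}}h .
\]
Note that $\Psi_h(\xi)\ge\Psi_h(0)>0$, and that $\Psi_h(\xi)\to\lambda+\psi(|\xi|)$ as $h\downarrow0$.

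Let $\chi_r$ denote multiplication by $\mathbf 1(|y|>r)$. On bounded continuous functions define
\[
V_rg(x)=(I-Q\chi_r)^{-1}g(x)=\sum_{n\ge0}\beta^n\,\E_x\big[g(S_n);\ |S_1|,\dots,|S_n|>r\big],
\]
and set $\V g(z)=\V^\lambda g(z)=V_{|z|}g(z)$ for $z\neq0$. This operator plays the part of the excursion measure from the radial minimum. For $q>0$, let $N=\lfloor\ee_q/h\rfloor$, and let $J$ be the almost surely unique index $n\le N$ that minimises $|S_n|$.

\begin{lemma}\label{split}
Let $q>0$, $p\geq0$ and $\lambda=p+q$. For bounded continuous $g,\tilde g$, and bounded Borel $F$ with bounded support,
\[
\int\E_x\big[\e^{-phJ}g(S_0)F(S_J)\tilde g(S_N)\big]\dd x=h\Psi_h^q(0)\int F(z)\,\V^\lambda g(z)\,\V^q\tilde g(z)\,\dd z .
\]
\end{lemma}

\begin{proof}
Sum over $J=n$ and $N=n+m$. The weight of this term is $(1-\e^{-qh})\e^{-\lambda hn}\e^{-qhm}$. Apply the Markov property at time $n$, and reverse the first $n$ steps. The reversal is legitimate because $\varpi$ is even and $S_0$ is distributed according to Lebesgue measure.
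\end{proof}

\begin{lemma}\label{commute}
There is a jointly continuous function $\gamma_r(t)\ge0$, $r>0$, $t\in[-1,1]$, with the following property. If $g$ is bounded with bounded continuous gradient, then $\V g$ is $C^1$ on $\R^d\setminus\{0\}$ and
\begin{equation}\label{comm}
\nabla\V g(r\theta)=\V\nabla g(r\theta)+\int_{\Sp}\gamma_r(\theta\cdot\vartheta)\,(\vartheta-\theta)\,\V g(r\vartheta)\,\sigma(\dd\vartheta).
\end{equation}
\end{lemma}

\begin{proof}
The operators $Q\chi_r$ have norm at most $\beta<1$ and are norm continuous in $r$. So $V_r$ is norm continuous, and
\[
\mathsf k_r(x,\vartheta)=\beta\,\omega_dr^{d-1}\,V_r[\varpi(\cdot-r\vartheta)](x)
\]
is non-negative and jointly continuous. Put $v=V_rg$. In the resolvent identity
\[
V_{s}g-V_rg=V_{s}(Q\chi_{s}-Q\chi_r)v,
\]
divide by $s-r$ and let $s\to r$. Since $\varpi$ is uniformly continuous, we get
\begin{equation}\label{dr}
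\partial_rV_rg(x)=-\int\mathsf k_r(x,\vartheta)\,v(r\vartheta)\,\sigma(\dd\vartheta).
\end{equation}
Next, $v=g+Q\chi_rv$ has a bounded continuous gradient. Differentiating $\chi_rv$ as a distribution gives
\[
\nabla v=\nabla g+Q\chi_r\nabla v+\beta\,\omega_dr^{d-1}\int\varpi(\cdot-r\vartheta)\,\vartheta\,v(r\vartheta)\,\sigma(\dd\vartheta).
\]
Solving for $\nabla v$, we find
\begin{equation}\label{dx}
\nabla V_rg(x)=V_r\nabla g(x)+\int\mathsf k_r(x,\vartheta)\,\vartheta\,v(r\vartheta)\,\sigma(\dd\vartheta).
\end{equation}
The right-hand sides of \eqref{dr} and \eqref{dx} are jointly continuous in $(r,x)$. The chain rule therefore gives \eqref{comm} with kernel $\mathsf k_r(r\theta,\vartheta)$. By isotropy, this kernel depends only on $r$ and $\theta\cdot\vartheta$.
\end{proof}

We now expand in spherical harmonics. By the Funk--Hecke formula, a kernel on $\Sp$ that depends only on $\theta\cdot\vartheta$ acts on each $\Har_\ell$ as a scalar. For $\gamma_r$ this scalar is
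\[
\hat\gamma_\ell(r)=\int\gamma_r(\theta\cdot\vartheta)P_\ell(\theta\cdot\vartheta)\,\sigma(\dd\vartheta).
\]
With $j_\delta(u)=\Gamma(\delta/2)(2/u)^{\delta/2-1}J_{\delta/2-1}(u)$, so that $j_\delta(0)=1$, we also have
\begin{equation}\label{bochner}
\int\e^{\ii k\vartheta\cdot y}\,Y(\vartheta)\,\sigma(\dd\vartheta)=c_\ell^{-1}(\ii k)^\ell\,Y(y)\,j_{d+2\ell}(k|y|),\qquad Y\in\Har_\ell .
\end{equation}
If $\varsigma=\inf\{n\ge1:|S_n|\le|S_0|\}$, a telescoping sum shows that
\begin{equation}\label{tele}
\V(g-Qg)(z)=g(z)-\E_z[\beta^\varsigma g(S_\varsigma)].
\end{equation}
Write $e_\xi(y)=\e^{\ii\xi\cdot y}$ and define
\[
A(z,\xi)=h\Psi_h(\xi)\,\V e_\xi(z)=e_\xi(z)-\E_z[\beta^\varsigma e_\xi(S_\varsigma)].
\]
Then $A(r\theta,k\vartheta)$ depends only on $r$, $k$ and $\theta\cdot\vartheta$. Hence, for $k>0$, there are numbers $A_\ell(r,k)$ such that, for all $Y\in\Har_\ell$,
\begin{equation}\label{Al}
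\begin{aligned}
\int A(r\theta,k\vartheta)Y(\vartheta)\,\sigma(\dd\vartheta)&=(\ii k)^\ell A_\ell(r,k)Y(\theta),\\
\int A(r\theta,k\vartheta)Y(\theta)\,\sigma(\dd\theta)&=(\ii k)^\ell A_\ell(r,k)Y(\vartheta).
\end{aligned}
\end{equation}
By \eqref{bochner},
\begin{equation}\label{Aexp}
c_\ell A_\ell(r,k)Y(\theta)=Y(r\theta)j_{d+2\ell}(kr)-\E_{r\theta}\big[\beta^\varsigma\,Y(S_\varsigma)\,j_{d+2\ell}(k|S_\varsigma|)\big].
\end{equation}
Take $Y(y)=|y|^\ell P_\ell(\theta\cdot\arg y)$ here. We see that $A_\ell$ is real, that $|A_\ell(r,k)|\le2r^\ell/c_\ell$, and that $A_\ell$ extends continuously to $k=0$, locally uniformly in $r$. Also $A_0(r,0)\ge1-\beta$.

For the rest of this section, $a_\ell$, $C_\ell$, $\phi_\ell$, $\eta_\ell$ and $\Lambda$ denote objects attached to the walk. In later sections they will carry an extra subscript $h$. Put
\[
u_\ell(r,k)=(\omega_dr^{d-1}/h)^{1/2}A_\ell(r,k),\qquad a_\ell(r)=u_\ell(r,0),\qquad C_\ell(r)=\int_0^ra_\ell(t)^2\dd t .
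\]

\begin{proposition}\label{dirac}
Each $a_\ell$ is positive, $a_{\ell+1}=C_\ell/a_\ell$, and the functions $\phi_\ell=u_\ell/a_\ell$ satisfy \eqref{phi}. Moreover,
\begin{equation}\label{logder}
\frac{\dd}{\dd r}\log\frac{a_\ell(r)}{r^{\ell+(d-1)/2}}=\hat\gamma_{\ell+1}(r)-\hat\gamma_\ell(r).
\end{equation}
\end{proposition}

\begin{proof}
Let $\zeta(y)=y_1+\ii y_2$ and $\partial=\partial_{1}+\ii\partial_{2}$. Then $\zeta^\ell\in\Har_\ell$ and $\partial\zeta=0$. For $C^1$ functions $F$ on $(0,\infty)$ and $g$ on $\R^d\setminus\{0\}$, we have at $z=r\theta$
\begin{align*}
\partial\big[\zeta(\theta)^\ell F(r)\big]&=\zeta(\theta)^{\ell+1}\Big(\frac{\dd}{\dd r}-\frac\ell r\Big)F(r),\\
\int\partial g(r\theta)\,\zeta(\theta)^\ell\sigma(\dd\theta)&=\Big(\frac{\dd}{\dd r}+\frac{\ell+d-1}r\Big)\int g(r\theta)\,\zeta(\theta)^{\ell+1}\sigma(\dd\theta).
\end{align*}
The second identity is the divergence theorem for $\partial(g\zeta^\ell)$ on an annulus. Lemma \ref{commute} with $g=e_\xi$ gives
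\[
\partial_zA(r\theta,\xi)=\ii\zeta(\xi)A(r\theta,\xi)+\int\gamma_r(\theta\cdot\theta')\big(\zeta(\theta')-\zeta(\theta)\big)A(r\theta',\xi)\,\sigma(\dd\theta').
\]
Put $\xi=k\vartheta$ with $k>0$. Integrate this equation once against $\zeta(\vartheta)^\ell\sigma(\dd\vartheta)$, and once against $\zeta(\theta)^\ell\sigma(\dd\theta)$. By \eqref{Al}, the results are, respectively,
\begin{align*}
A_\ell'-\frac\ell rA_\ell&=-k^2A_{\ell+1}+(\hat\gamma_{\ell+1}-\hat\gamma_\ell)A_\ell,\\
A_{\ell+1}'+\frac{\ell+d-1}rA_{\ell+1}&=A_\ell-(\hat\gamma_{\ell+1}-\hat\gamma_\ell)A_{\ell+1}.
\end{align*}
With $v_\ell=(2\ell+d-1)/(2r)+\hat\gamma_{\ell+1}-\hat\gamma_\ell$, they read
\[
u_\ell'=v_\ell u_\ell-k^2u_{\ell+1},\qquad u_{\ell+1}'=-v_\ell u_{\ell+1}+u_\ell .
\]
In integrated form these equations extend to $k=0$ by continuity. Hence $a_\ell'=v_\ell a_\ell$, and so $(a_\ell u_{\ell+1})'=a_\ell u_\ell$. All the $u_\ell$ vanish as $r\downarrow0$. Therefore
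\begin{equation}\label{avg}
a_\ell(r)\,u_{\ell+1}(r,k)=\int_0^ra_\ell(t)\,u_\ell(t,k)\,\dd t .
\end{equation}
At $k=0$ this says $a_\ell a_{\ell+1}=C_\ell$. As $a_0>0$, induction shows that every $a_\ell$ is positive, and \eqref{logder} follows. For general $k$, \eqref{avg} is the second equation of \eqref{phi}. The first follows from $(u_0/a_0)'=-k^2u_1/a_0$ and $\phi_0(0+,k)=1$, the latter being clear from \eqref{Aexp}.
\end{proof}

Lemma \ref{split} with $g=e_\xi$ and $\tilde g=1$ now gives the discrete form of Theorem \ref{main2}:
\begin{equation}\label{harmh}
\int\e^{\ii\xi\cdot x}\,\E_x\big[\e^{-phJ}f(|S_J|)Y(\arg S_J)\big]\dd x
=\frac{\ii^\ell Y(\xi)}{\Psi_h^\lambda(\xi)}\int_0^\infty f(r)\,a_0^q(r)\,a^\lambda_\ell(r)\,\phi^\lambda_\ell(r,|\xi|)\,\dd r .
\end{equation}
We also need the potential-theoretic meaning of
\begin{equation}\label{K}
K_\ell(r,k)=\int_0^r\phi_\ell(t,k)\,\dd C_\ell(t)=C_\ell(r)\,\phi_{\ell+1}(r,k).
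\end{equation}

\begin{lemma}\label{pot}
Let $r>0$ and $Y\in\Har_\ell$. There is a bounded integrable function $H$ such that $H=Y$ on $\B_r$, $H=QH$ off $\B_r$, and
\[
\hat H(\xi)=c_\ell\,\ii^\ell\,Y(\xi)K_\ell(r,|\xi|)/\Psi_h(\xi).
\]
Moreover, $\xi\mapsto\phi_1(r,|\xi|)$ is the characteristic function of a probability measure on $\overline{\B}_r$ and, with $q=\lambda$,
\begin{equation}\label{Ch}
C_0(r)=\Psi_h(0)\int\Prob_x(|S_J|<r)\,\dd x .
\end{equation}
\end{lemma}

\begin{proof}
Take $q=\lambda$ and a bounded continuous $g$ equal to $Y$ on $\overline{\B}_r$. Set
\[
H(x)=\sum_{n\ge0}\beta^n\,\E_x\Big[(g-Qg)(S_n);\min_{j\le n}|S_j|<r\Big]=\frac{\E_x[(g-Qg)(S_N);|S_J|<r]}{1-\beta}.
\]
On $\B_r$ the sum telescopes to $g$. Off $\B_r$ the Markov property gives $H=QH$. By \eqref{tele} and \eqref{Aexp}, $\V(g-Qg)(t\theta)=c_\ell A_\ell(t,0)Y(\theta)$ for $t\le r$. Lemma \ref{split} and \eqref{Al} then show that $H$ is integrable and give its transform.

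For $Y=g=1$ we have $H(x)=\Prob_x(|S_J|<r)\le1$, and $\xi=0$ gives \eqref{Ch}. In this case $(H-QH)/h$ is non-negative, vanishes off $\B_r$, and has transform $C_0(r)\phi_1(r,|\xi|)$.
\end{proof}

We turn to the random flight. We use the Spitzer--Baxter identity for half-spaces (see \cite{GS}):
\begin{equation}\label{SB}
\sum_{n\ge0}\beta^n\E_0\big[\e^{\ii\xi\cdot S_n};\,\theta\cdot S_1>0,\dots,\theta\cdot S_n>0\big]
=\exp\Big\{\sum_{n\ge1}\frac{\beta^n}n\E_0\big[\e^{\ii\xi\cdot S_n};\,\theta\cdot S_n>0\big]\Big\}.
\end{equation}
The condition $|r\theta+y|>r$ means $\theta\cdot y>-|y|^2/(2r)$. So the left-hand side of \eqref{SB} is the limit of $\e^{-\ii r\xi\cdot\theta}\V e_\xi(r\theta)$ as $r\to\infty$. In particular, $\V1(r\theta)\to(1-\beta)^{-1/2}$.

Define $\eta_\ell$ by \eqref{eta} with $\Psi_h(0)$ in place of $\lambda$. The last limit says that $\eta_0(\infty)=0$, and the recursion $a_{\ell+1}=C_\ell/a_\ell$ then gives $\eta_\ell(\infty)=0$ for every $\ell$. Finally, put
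\[
\Phi(r,\theta)=\e^{-\ii r\xi\cdot\theta}\,\frac{\V e_\xi(r\theta)}{\V1(r\theta)},\qquad
\Phi(\infty,\theta)=\exp\Big\{\sum_{n\ge1}\frac{\beta^n}n\E_0\big[\e^{\ii\xi\cdot S_n}-1;\,\theta\cdot S_n>0\big]\Big\}.
\]
Both are characteristic functions in the suppressed variable $\xi$, and the second is the limit of the first.

\begin{proposition}\label{flighth}
There is a positive measure $\Lambda$ satisfying \eqref{Lambda}. Build the flight \eqref{D} from it, giving $M_\vartheta$ the characteristic function $\Phi(\infty,\vartheta)$. Then the flight has characteristic function $\Phi(r,\theta)$.
\end{proposition}

\begin{proof}
Let $L_r(\theta,\dd\vartheta)=\gamma_r(\theta\cdot\vartheta)(1-\theta\cdot\vartheta)\sigma(\dd\vartheta)$, which is a positive kernel. Let $\Lambda$ be the image of $\dd r\,L_r(\theta,\dd\vartheta)$ under $(r,\vartheta)\mapsto(r,\theta\cdot\vartheta)$. By \eqref{three} and \eqref{logder},
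\[
\int P_\ell(\theta\cdot\vartheta)L_r(\theta,\dd\vartheta)=\hat\gamma_\ell-(1-w_\ell)\hat\gamma_{\ell+1}-w_\ell\hat\gamma_{\ell-1}=-(1-w_\ell)\eta_\ell'+w_\ell\eta_{\ell-1}'.
\]
Integrating over $(r,\infty)$, first for $\ell=0$ to see that the mass is finite, gives \eqref{Lambda}.

The scalar product of \eqref{comm} with $\theta$ is
\[
\partial_r\V e_\xi(r\theta)=\ii\,\xi\cdot\theta\;\V e_\xi(r\theta)-\int L_r(\theta,\dd\vartheta)\,\V e_\xi(r\vartheta).
\]
Combining this with its special case $\xi=0$, and recalling that $\V1$ is radial, we get
\[
\partial_r\Phi(r,\theta)+\int L_r(\theta,\dd\vartheta)\Big(\e^{\ii r\xi\cdot(\vartheta-\theta)}\Phi(r,\vartheta)-\Phi(r,\theta)\Big)=0 .
\]
This is the backward equation of the flight. Indeed, let $\Theta_u$ be its direction after all turns with $r_j\le u$, and put $\Sigma_u=\sum_{r_j\le u}r_j(\theta_j-\theta_{j-1})$. Then $\Theta$ has jump kernel $L_u$, so $\e^{\ii\xi\cdot\Sigma_u}\Phi(u,\Theta_u)$, $u\ge r$, is a bounded martingale. Let $u\to\infty$ to conclude.
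\end{proof}

\section{From random walks to L\'evy processes}\label{approx}

We first show that the recursion depends continuously on its input. Let $\mathscr C$ be the class of functions $C:(0,\infty)\to(0,\infty)$ with the following properties, where $a_\ell$, $C_\ell$ and $\phi_\ell$ are built from $C$ by \eqref{rec} and \eqref{phi}.
\begin{itemize}
\item[(a)] $C(0+)=0$, $C(\infty)=\infty$, and $u\mapsto C(u^{1/d})$ is concave.
\item[(b)] For every $r>0$, $\int_0^rC/C'<\infty$, and $\xi\mapsto\phi_1(r,|\xi|)$ is the characteristic function of a probability measure on $\overline{\B}_r$.
\end{itemize}
Under (a), $C$ is absolutely continuous, and $C'$ is bounded away from $0$ and $\infty$ on compact subsets of $(0,\infty)$.

Put $I_\ell(r)=\int_0^rC_\ell/C_\ell'=\int_0^ra_{\ell+1}/a_\ell$. If $C_\ell$ and $I_\ell$ are finite, then
\begin{equation}\label{I}
C_{\ell+1}(r)=\int_0^rC_\ell\,\dd I_\ell\le C_\ell(r)I_\ell(r),\qquad
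I_{\ell+1}(r)=\frac1{C_\ell(r)}\int_0^rI_\ell\,\dd C_\ell\le I_\ell(r).
\end{equation}
To check the second equality, note that its right-hand side equals $I_\ell-C_{\ell+1}/C_\ell$. This vanishes at $0$ and has derivative $C_{\ell+1}C_\ell'/C_\ell^2=C_{\ell+1}/C_{\ell+1}'$. Thus finiteness of $I_0$ makes the whole recursion finite. It also shows, by iteration, that \eqref{phi} has the unique locally bounded solution given by
\begin{equation}\label{series}
\phi_0(\cdot,k)=\sum_{m\ge0}(-k^2)^m\,\mathcal T^m1,\qquad
\mathcal Tg(r)=\int_0^r\frac{\dd I_0(t)}{C(t)}\int_0^tg\,\dd C,\qquad 0\le\mathcal T^m1\le \frac{I_0^m}{m!}.
\end{equation}
For $C\in\mathscr C$, property (b) and \eqref{phi} give
\begin{equation}\label{bounds}
|\phi_0(r,k)|\le1+k^2I_0(r),\qquad|\phi_\ell(r,k)|\le1\quad(\ell\ge1).
\end{equation}

\begin{lemma}\label{stab}
Suppose that $C^{(n)}\in\mathscr C$ converge pointwise to a function $C$ with $C(0+)=0$ and $C(\infty)=\infty$. Then $C\in\mathscr C$, and $I_0^{(n)}$, $C_\ell^{(n)}$ and $\phi_\ell^{(n)}$ converge pointwise to $I_0$, $C_\ell$ and $\phi_\ell$. Moreover, $a_\ell^{(n)}\to a_\ell$ outside the countable set of discontinuities of $a_0$. On compact subsets of $(0,\infty)$, the $a_\ell^{(n)}$ are bounded away from $0$ and $\infty$, uniformly in $n$.
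\end{lemma}

\begin{proof}
Concavity passes to the limit, so $C$ satisfies (a). The claims about $a_0^{(n)}$ are the standard facts about derivatives of convergent concave functions. The only difficulty is at $r=0$.

By \eqref{series} and \eqref{I}, $\phi_1^{(n)}(R,k)=1-k^2I_1^{(n)}(R)+O(k^4)$. So (b) gives $I_1^{(n)}(R)\le R^2/(2d)$. Using \eqref{I} again, for $0<\epsilon<R$,
\[
I_0^{(n)}(\epsilon)\big(C^{(n)}(R)-C^{(n)}(\epsilon)\big)\le\int_0^RI_0^{(n)}\,\dd C^{(n)}\le C^{(n)}(R)\,\frac{R^2}{2d}.
\]
Let $n\to\infty$, then $\epsilon\downarrow0$, then $R\downarrow0$. Since $C(0+)=0$, we obtain
\[
\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}I_0^{(n)}(\epsilon)=0 .
\]
Hence $I_0$ is finite, and $(I_0^{(n)})'\to I_0'$ in $L^1(0,R)$ for every $R$.

By \eqref{I}, $C^{(n)}_\ell(\epsilon)\le C^{(n)}(\epsilon)I_0^{(n)}(\epsilon)^\ell$. Induction on $\ell$ now gives the claims about $a_\ell^{(n)}$, together with $(C_\ell^{(n)})'\to C_\ell'$ in $L^1(0,R)$. Each term of \eqref{series} therefore converges, and the terms are dominated. So $\phi_0^{(n)}$ converges, boundedly for bounded $r$, and so do its successive averages $\phi_\ell^{(n)}$. Finally, (b) passes to the limit because the probability measures on $\overline{\B}_r$ form a weakly compact set.
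\end{proof}

If $X$ is transient, then $1/\psi(|\xi|)$ is integrable near the origin, by the Chung--Fuchs criterion. It is also bounded away from the origin. Indeed, $\psi(k)=ck^2+\int(1-j_d(k|y|))\nu(\dd y)$, where $c\geq0$ and $\nu$ is the L\'evy measure, while $j_d(u)<1$ for $u>0$ and $j_d(\infty)=0$.

\begin{lemma}\label{cap}
For every admissible $\lambda$, we have $C^\lambda\in\mathscr C$. If $\lambda>0$, then also $C^\lambda_{0,h}\in\mathscr C$, $C^\lambda_{0,h}\to C^\lambda$ pointwise as $h\downarrow0$, and $\eta_0(\infty)=0$.
\end{lemma}

\begin{proof}
For the walk, $r^{1-d}a_{0,h}(r)^2$ is bounded below by a positive constant. It is non-increasing by \eqref{logder}, because $\hat\gamma_1\le\hat\gamma_0$. This gives (a). Property (b) follows from $a_{1,h}/a_{0,h}=O(r)$ and Lemma \ref{pot}.

Let $\lambda>0$, and let $\mathcal R$ be the closure of $\{X_0-X_t:t\le\ee_\lambda\}$. Writing $|\cdot|$ for the volume of a set, we have $C^\lambda(r)=\lambda\E|\mathcal R+\B_r|$. Covering $\B_s$ by unit balls gives
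\begin{equation}\label{cover}
|\mathcal R+\B_s|\le(1+2s)^d\,|\mathcal R+\B_1|.
\end{equation}
Given $\ee_\lambda=t$, the mean of $|\mathcal R+\B_1|$ is $O(1+t)$, by subadditivity. So, with $W^*=\sup_{t\le\ee_\lambda}|W_t|$,
\begin{equation}\label{dom}
\E\,|\mathcal R+\B_{r+W^*}|<\infty .
\end{equation}
The sets $\mathcal R_h=\{S_0-S_n:nh\le\ee_\lambda\}$ lie within distance $W^*$ of $\mathcal R$, and converge to it in the Hausdorff metric. The set of points at distance exactly $r$ from $\mathcal R$ has no density points, so it is null. Thus $|\mathcal R_h+\B_r|\to|\mathcal R+\B_r|$. By \eqref{Ch} and \eqref{dom}, $C_{0,h}^\lambda(r)\to C^\lambda(r)$.

Dominated convergence and \eqref{cover} also give $C^\lambda(r)/|\B_r|\to\lambda$ as $r\to\infty$. By concavity, $(C^\lambda)'(r)\sim\lambda\omega_dr^{d-1}$, which is to say that $\eta_0(\infty)=0$.

Now let $\lambda$ be any admissible value. The transform of a probability on $\overline{\B}_r$ has modulus at least $1/2$ for $|\xi|\le1/r$. So Remark \ref{caprem} gives
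\[
\frac1{C^\lambda(r)}\ge\frac1{4(2\pi)^d}\int_{|\xi|\le1/r}\frac{\dd\xi}{\lambda+\psi(|\xi|)} .
\]
This diverges as $r\downarrow0$, because $\psi(k)=O(1+k^2)$ and $d\ge2$. Hence $C^\lambda(0+)=0$. Testing \eqref{kelvin} with $r^{-d}g(\cdot/r)$ for a fixed $g$, and using dominated convergence, shows that $C^\lambda(\infty)=\infty$. Lemma \ref{stab} now gives $C^\lambda\in\mathscr C$, first for $\lambda>0$ and then for $\lambda=0$.
\end{proof}

\begin{lemma}\label{paths}
Let $q$ be admissible and $x\ne0$. Then $(G,Z)$ is $\Prob_x$-almost surely well defined, with $Z\ne0$, and its law is weakly continuous in $x$. If $q>0$, then $G$ can be realised so that $(hJ,S_J,S_N)\to(G,Z,X_{\ee_q})$ almost surely as $h\downarrow0$.
\end{lemma}

\begin{proof}
Suppose first that $X$ is not compound Poisson. Then $X_t-X_0$ has no atom for $t>0$ \cite[Theorem 27.4]{Sato}, and its direction is uniform and independent of its length. Consequently, under $\Prob_y$ with $y\ne0$, the variable $|X_t|$ has a density, and $\Prob_y(|X_t|<|y|)\to1/2$ as $t\downarrow0$. Blumenthal's law gives
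\begin{equation}\label{regular}
\Prob_y(\tau_{|y|}=0)=1,\qquad y\ne0.
\end{equation}

Let $m=\inf_{t<\ee_q}|X_t|$. Since $C^1(0+)=0$, for almost every starting radius the path stays away from $0$ on bounded time intervals. The Markov property at a small time extends this to every starting point $x\neq0$. Thus $m>0$. Here and below, when $q=0$ we use that $|X_t|\to\infty$.

Next, $m$ has no atom at any $a>0$. On $\{m=a\}$, the times $\tau_b$ increase, as $b\downarrow a$, to a finite time $\tau\le\ee_q$, and $\tau\ne\ee_q$ by independence. Quasi-left-continuity gives $|X_\tau|=a$. Then \eqref{regular} and the strong Markov property give $m<a$, a contradiction.

By the Markov property, it follows that the infima of $|X|$ before and after any rational time $t<\ee_q$ are different. So there is only one minimising time $G$. By \eqref{regular}, the position just after a jump is never a minimiser, so $Z$ is unique as well.

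A limit of times and positions along which $|X|$ tends to $m$ has the form $(t,X_t)$ or $(t,X_{t-})$, and hence equals $(G,Z)$. This proves the convergence of $(hJ,S_J)$. It also proves almost sure continuity of $(G,Z)$ under translations of the path. Since $X$ does not jump at $\ee_q$, we have $S_N\to X_{\ee_q}$.

Now let $X$ be compound Poisson. By isotropy, its successive positions have distinct non-zero norms. So $Z$ is unique, and the holding interval at $Z$ is unchanged by small translations of the path. For small $h$, the time $hJ$ lies in this interval. There
\[
|Z+hW_t|^2=|Z|^2+2h\big(Z\cdot W_t+O(h)\big),
\]
so $hJ$ tends to the minimiser of $Z\cdot W$ on the interval. Given $X$ and $\ee_q$, this minimiser has the arcsine law, and we take it as $G$.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{proofs}

Let $q>0$ and $F\in C_c(\R^d\setminus\{0\})$, and let $g,\tilde g$ be bounded and continuous. Then
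\begin{equation}\label{lhs}
\lim_{h\downarrow0}\int\E_x\big[\e^{-phJ}g(x)F(S_J)\tilde g(S_N)\big]\dd x=\int\E_x\big[\e^{-pG}g(x)F(Z)\tilde g(X_{\ee_q})\big]\dd x .
\end{equation}
To see this, realise all the $\Prob_x$ by translating one path. If $F$ is supported in $\B_r$, the integrands vanish unless $x\in\mathcal R+\B_{r+W^*}$, where the horizon is now $\ee_q$. So Lemma \ref{paths} and \eqref{dom} allow dominated convergence.

\begin{proof}[Proof of Theorem \ref{main1}]
Fix $\lambda>0$. Polynomials determine finite measures on $[-1,1]$, so at most one measure satisfies \eqref{Lambda}. Let $\Lambda_h$ be the measure of Proposition \ref{flighth}. By Lemmas \ref{stab} and \ref{cap}, $\eta_{\ell,h}(r)\to\eta_\ell(r)$ at each continuity point $r$ of $a_0$. In particular,
\[
\Lambda_h\big((r,\infty)\times[-1,1]\big)\to\eta_0(r).
\]
As $\eta_0(\infty)=0$, no mass escapes to infinity. Every vague limit point of $\Lambda_h$ therefore satisfies \eqref{Lambda} for all but countably many $r$, and then for all $r$ by right-continuity. Thus $\Lambda$ exists. Moreover, $\Lambda_h\to\Lambda$ weakly on $(r,\infty)\times[-1,1]$ whenever $a_0$ is continuous at $r$. Fix such an $r$.

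Given the Poisson points, the law of $\big(\sum_jr_j(\theta_j-\theta_{j-1}),\theta_n\big)$ is a weakly continuous function of them. This is true even at a tie. If $r_j=r_{j+1}$, the two terms add up to $r_j(\theta_{j+1}-\theta_{j-1})$, and the two turning kernels commute, since they act on $\Har_\ell$ as the scalars $P_\ell(t_j)$ and $P_\ell(t_{j+1})$. So this pair, built from $\Lambda_h$, converges in law to the one built from $\Lambda$.

Next, the exponent in $\Phi_h(\infty,\theta)$ is a Riemann sum for the one in \eqref{M}. It converges by dominated convergence. Indeed,
\[
\E_0|\e^{\ii\xi\cdot S_n}-1|\le\big(2nh(\psi(|\xi|)+|\xi|^2)\big)^{1/2},
\]
and the discontinuities of $y\mapsto(\e^{\ii\xi\cdot y}-1)\mathbf 1(\theta\cdot y>0)$ lie in $\{y\ne0:\theta\cdot y=0\}$, which is null for any isotropic law. The limit is continuous in $\xi$. So the convergence is locally uniform in $\xi$ and hence, by isotropy, uniform in $\theta$. Altogether,
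\[
\Phi_h(r,\theta)\to\mathbf E\big[\e^{\ii\xi\cdot D^\lambda_{r,\theta}}\big].
\]

With $g=e_\xi$ and $\tilde g=e_{\tilde\xi}$, the right-hand side in Lemma \ref{split} equals
\[
\frac1{\Psi_h^\lambda(0)}\int_0^\infty a_{0,h}^q(r)\,a^\lambda_{0,h}(r)\,\dd r\int\sigma(\dd\theta)\,F(r\theta)\,\e^{\ii r(\xi+\tilde\xi)\cdot\theta}\,\Phi_h^\lambda(r,\theta)\,\tilde\Phi_h^q(r,\theta),
\]
where $\tilde\Phi$ is evaluated at $\tilde\xi$. Let $h\downarrow0$, using Lemma \ref{stab} and \eqref{lhs}. We obtain \eqref{flight} for the functions $e_\xi(x)F(z)e_{\tilde\xi}(y)$, and these determine the two measures.

For the last assertion, keep $\lambda$ fixed and let $q\downarrow0$, with $\ee_q=\ee_1/q$. By transience, $(G,Z)$ is eventually equal to its value for $q=0$. By Lemma \ref{stab}, $a_0^q\to a_0^0$ almost everywhere and locally boundedly. So both sides converge for $F\in C_c(\R^d\times(\R^d\setminus\{0\}))$.
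\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Continuity is part of Lemma \ref{paths}. For $q>0$, let $h\downarrow0$ in \eqref{harmh}. The left-hand side converges by \eqref{lhs}. The right-hand side tends to \eqref{harm}, by Lemmas \ref{stab} and \ref{cap}.

For $q=0$, keep $p$ fixed and let $q\downarrow0$. The functions of $x$ converge boundedly, and hence as tempered distributions. Since $C^q\to C^0$ and $C^{p+q}\to C^p$, Lemma \ref{stab} shows that \eqref{harm} converges for $\xi\ne0$. By \eqref{bounds}, it is dominated by a multiple of $|\xi|^\ell(1+|\xi|^2)/\psi(|\xi|)$. This function is locally integrable and of polynomial growth, so the transforms also converge as tempered distributions.
\end{proof}

\section{The stable process in space and time}\label{stable}

Let $\psi(k)=k^\alpha$ with $\alpha\in(0,2)$, and put $\delta_\ell=d-\alpha+2\ell$. Fix a real non-zero $Y\in\Har_\ell$. For $t>0$, define
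\[
\Omega_t(x)=Y(x)\,|x|^{2-d-2\ell}(|x|^2-t^2)^{\frac\alpha2-1}\mathbf 1(|x|>t).
\]
Then, as tempered distributions,
\begin{equation}\label{sonine}
\hat\Omega_t(\xi)=\kappa_\ell\,\ii^\ell\,Y(\xi)\,|\xi|^{-\alpha}j_{\delta_\ell}(t|\xi|),\qquad
\kappa_\ell=\frac{2^{\alpha-\ell}\pi^{d/2}\Gamma(\alpha/2)}{\Gamma(\delta_\ell/2)}.
\end{equation}
For $\alpha<1/2$ this follows from \eqref{bochner} and Sonine's integral \cite[\S13.47]{Watson},
\[
\int_t^\infty s^{1-\mu}(s^2-t^2)^{\frac\alpha2-1}J_\mu(ks)\,\dd s=2^{\frac\alpha2-1}\Gamma(\tfrac\alpha2)\,k^{-\frac\alpha2}\,t^{\frac\alpha2-\mu}J_{\mu-\frac\alpha2}(kt),\qquad\mu=\tfrac d2-1+\ell,
\]
which is then absolutely convergent. The remaining values follow by analytic continuation in $\alpha$.

We first recover Theorem \ref{KRSthm}, which also fixes our constants. By \eqref{kelvin}, $C^0$ is a multiple of $r^{\delta_0}$. So \eqref{rec} and \eqref{phi} give
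\[
a_\ell^0(r)=b_\ell\,r^{(\delta_\ell-1)/2},\qquad b_{\ell+1}=b_\ell/\delta_\ell,\qquad\phi^0_\ell(r,k)=j_{\delta_\ell}(rk),
\]
for some $b_0>0$. Since also $\kappa_{\ell+1}=\kappa_\ell/\delta_\ell$, Theorem \ref{main2} and \eqref{sonine} yield
\[
\E_x[Y(\arg Z);|Z|\in\dd r]=\frac{b_0^2}{\kappa_0}\,\frac{r^{d-\alpha-1}(|x|^2-r^2)^{\frac\alpha2-1}}{|x|^{d-2}}\Big(\frac r{|x|}\Big)^\ell Y(\arg x)\,\dd r,\qquad r<|x|.
\]
The numbers $(r/|x|)^\ell$ are the multipliers of the Poisson kernel $|x|^{d-2}(|x|^2-r^2)|x-r\theta|^{-d}$. The case $\ell=0$ has total mass one, which determines $b_0$ and gives Theorem \ref{KRSthm}. Writing $\mathrm B$ for the beta function, we record that
\begin{equation}\label{const}
\frac{b_0b_\ell}{\kappa_\ell}=\frac{b_0^2}{\kappa_0}=\frac{2}{\mathrm B(\delta_0/2,\alpha/2)},\qquad
b_\ell^2=\frac{2\kappa_\ell}{c_\ell\,\mathrm B(\delta_\ell/2,\alpha/2)}.
\end{equation}
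The last identity follows by induction, as both sides are divided by $\delta_\ell^2$ when $\ell$ increases by one.

From now on $\lambda=p>0$. We identify the function $K_\ell$ of \eqref{K} through the following characterisation.

\begin{lemma}\label{unique}
For each $r>0$, $K=K_\ell(r,\cdot)$ is the only continuous function with these properties:
\begin{itemize}
\item[(i)] $Y(\xi)K(|\xi|)$ is the Fourier transform of a distribution supported in $\overline{\B}_r$;
\item[(ii)] $\int|Y(\xi)K(|\xi|)|^2(p+|\xi|^\alpha)^{-1}\dd\xi<\infty$;
\item[(iii)] the inverse transform of $c_\ell\,\ii^\ell\,Y(\xi)K(|\xi|)/(p+|\xi|^\alpha)$ equals $Y$ on $\B_r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H_h$ be the function of Lemma \ref{pot}, and put $\mu_h=(H_h-QH_h)/h$. Then $\mu_h$ is bounded and vanishes off $\B_r$, and $\hat\mu_h(\xi)=c_\ell\,\ii^\ell\,Y(\xi)K_{\ell,h}(r,|\xi|)$. By Lemma \ref{stab} and \eqref{bounds}, $K_{\ell,h}(r,\cdot)\to K_\ell(r,\cdot)$ boundedly. So $\mu_h$ and $H_h$ converge as tempered distributions, which gives (i) and (iii). By Plancherel's theorem,
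\[
\frac1{(2\pi)^d}\int\frac{|\hat\mu_h|^2}{\Psi_h}=\int\mu_hH_h=\int\mu_hY=Y(-\ii\nabla)\hat\mu_h(0)=c_\ell\,\big(Y(\nabla)Y\big)\,C_{\ell,h}(r).
\]
The right-hand side stays bounded as $h\downarrow0$, so Fatou's lemma gives (ii).

The difference of two solutions yields an element $\mu$ of the Sobolev space $H^{-\alpha/2}(\R^d)$ supported in $\overline{\B}_r$. By (iii), $\mu$ is orthogonal to $C_c^\infty(\B_r)$ for the inner product with weight $(p+|\xi|^\alpha)^{-1}$. Shrinking its support by a dilation and then mollifying shows that $\mu$ lies in the closure of $C_c^\infty(\B_r)$. Hence $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Write $\delta=\delta_\ell$, $j=j_\delta$ and $\mathsf m(\dd t)=t^{\delta-1}\dd t$. The transition operator $\Pi$ of the chain $R$ has a symmetric density with respect to $\mathsf m$, because the Bessel semigroup does. We have $|j(u)|\le c(1+u)^{\alpha/2}$, and $\mathbf E_t[R_1^{\alpha/2}]$ is locally bounded in $t\geq0$. This justifies the integrations below. Since $j(k\,\cdot)$ is an eigenfunction of the Bessel generator with eigenvalue $-k^2$,
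\begin{equation}\label{eigen}
(I-\Pi)\,j(k\,\cdot)=\frac{k^\alpha}{p+k^\alpha}\,j(k\,\cdot).
\end{equation}

Put $n_r(t)=\mathbf E_t[T_r]\,\mathbf 1(t\le r)$. This function is bounded, as $\inf_{t\le r}\mathbf P_t(R_1>r)>0$, and $(I-\Pi)n_r=1$ on $[0,r]$. We claim that
\begin{equation}\label{Kstable}
K_\ell(r,k)=b_\ell^2\int_0^rn_r(t)\,j(kt)\,\mathsf m(\dd t).
\end{equation}
Call the right-hand side $K(k)$. It is even and entire, and is bounded by a polynomial times $\e^{r|\mathrm{Im}\,k|}$. So the Paley--Wiener--Schwartz theorem gives property (i) of Lemma \ref{unique}. Plancherel's theorem for the Hankel transform gives $\int_0^\infty K(k)^2k^{\delta-1}\dd k<\infty$, and hence (ii). By \eqref{eigen} and symmetry,
\[
\frac{K(k)}{p+k^\alpha}=b_\ell^2\,k^{-\alpha}\int_0^\infty(I-\Pi)n_r(t)\,j(kt)\,\mathsf m(\dd t).
\]
By \eqref{sonine} and \eqref{const}, the inverse transform in (iii) therefore equals, for $|x|<r$,
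\[
\frac{c_\ell b_\ell^2}{\kappa_\ell}\int_0^{|x|}\Omega_t(x)\,\mathsf m(\dd t)=\frac{c_\ell b_\ell^2}{2\kappa_\ell}\,\mathrm B(\delta/2,\alpha/2)\,Y(x)=Y(x).
\]
This proves \eqref{Kstable}.

Now write $n_r(t)=\sum_{n\geq0}\mathbf P_t(R_0,\dots,R_n\le r)$. Split each path at its maximum, and reverse the part before the maximum, as in Lemma \ref{split}. This gives
\[
K_\ell(r,k)=b_\ell^2\int_0^r\mathbf E_u[T_u]\;\mathbf E_u\Big[\sum_{n<T_u}j(kR_n)\Big]\mathsf m(\dd u).
\]
Differentiate in $r$ and compare with \eqref{K}. The case $k=0$ shows that $a^p_\ell(r)=b_\ell r^{(\delta-1)/2}\mathbf E_r[T_r]$ for almost every $r$. The general case, followed by \eqref{eigen} and a telescoping sum, then gives
\[
\frac{a^p_\ell(r)\phi^p_\ell(r,k)}{p+k^\alpha}=\frac{b_\ell r^{(\delta-1)/2}}{p+k^\alpha}\,\mathbf E_r\Big[\sum_{n<T_r}j(kR_n)\Big]
=\frac{b_\ell r^{(\delta-1)/2}}{k^\alpha}\Big(j(kr)-\mathbf E_r\big[j(kR_{T_r})\big]\Big).
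\]
Insert this in \eqref{harm} with $q=0$, and invert using \eqref{sonine}. For $f\in C_c(0,\infty)$ and almost every $x$, we obtain
\begin{equation}\label{final}
\E_x\big[\e^{-pG}f(|Z|)Y(\arg Z)\big]=\frac{b_0b_\ell}{\kappa_\ell}\int_0^\infty f(r)\,r^{d-\alpha-1+\ell}\Big(\Omega_r(x)-\mathbf E_r\big[\Omega_{R_{T_r}}(x)\big]\Big)\dd r .
\end{equation}

It remains to see that the right-hand side is continuous in $x\ne0$. Put $g(r)=r^{-\ell}f(r)$. By reversal,
\[
\int\mathsf m(\dd r)\,g(r)\,\mathbf P_r(R_{T_r}\in\dd t)=\mathsf m(\dd t)\sum_{n\ge1}\mathbf E_t\big[g(R_n);\ R_1,\dots,R_{n-1}\le R_n<t\big].
\]
The sum is at most $\|g\|_\infty\mathbf E_t[T_t]$ in modulus, and it vanishes for small $t$. So the right-hand side of \eqref{final} has the form $\int\Omega_t(x)\rho(t)\dd t$, with $\rho$ locally bounded and zero near the origin. Such an Abel integral is continuous. Thus \eqref{final} holds for all $x\ne0$, and \eqref{const} supplies the constant.
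\end{proof}

\section{Proofs of Corollary \ref{rigid} and Proposition \ref{example}}\label{last}

\begin{proof}[Proof of Corollary \ref{rigid}]
Put $H_r(x)=\Prob_x(|Z|<r)$ and $C=C^0$. Theorem \ref{main2} with $\ell=0$ and $f\uparrow\mathbf 1_{(0,r)}$ gives $\hat H_r(\xi)=C(r)\phi_1(r,|\xi|)/\psi(|\xi|)$. Since $a_0a_1=C$, the case $\ell=1$ says that
\[
\E_x[f(|Z|)\arg Z]=-\nabla_x\int f(r)H_r(x)\,\dd r .
\]
By hypothesis, the left-hand side is $|x|^{-2}x\int f(r)\,r\,\dd_rH_r(x)$. Hence $r\partial_rH+x\cdot\nabla_xH=0$ in the sense of distributions, for $r>0$ and $x\ne0$. As $H_r$ is left-continuous in $r$, it follows that $H_r(x)=H_1(x/r)$ for every $r$ and almost every $x$. Taking transforms,
\begin{equation}\label{scale}
\frac{C(r)\,\phi_1(r,k)}{\psi(k)}=\frac{r^d\,C(1)\,\phi_1(1,rk)}{\psi(rk)},\qquad r,k>0 .
\end{equation}
Letting $k\downarrow0$ gives $\psi(rk)/\psi(k)\to r^dC(1)/C(r)$. This limit is continuous and multiplicative in $r$, so it equals $r^\alpha$ for some $\alpha$. Thus $C(r)=C(1)r^{d-\alpha}$, with $\alpha<d$, and $\phi_1(r,k)=j_{d-\alpha+2}(rk)$. The zeros of this function are isolated, so \eqref{scale} reduces to $\psi(rk)=r^\alpha\psi(k)$. As $\psi$ is a non-zero L\'evy exponent, $\alpha\in(0,2]$.
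\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
Regard $\psi$ as a function of $k^2$. Its zeros and poles lie on $(-\infty,0]$ and interlace, because $0<1<3-\alpha<3<5-\alpha<\cdots$. So $\psi$ is a complete Bernstein function of $k^2$; see \cite[Chapter 6]{SSV}. The process is transient, since $\psi(k)\sim k^2$ at $0$ and $d=3$.

We use the Jacobi transform with parameters $((1-\alpha)/2,(\alpha-3)/2)$, whose weight is $\Delta(t)=(\tanh t)^{2-\alpha}$. It is given by $\tilde g(k)=\int_0^\infty g\varphi_k\Delta$, where $\varphi_k$ is the even solution of $(\Delta\varphi')'=-k^2\Delta\varphi$ with $\varphi_k(0)=1$. In particular, $\varphi_0=1$. We need two facts from \cite[Section 2]{Koo}. First, the transform maps the even functions in $C_c^\infty(-r,r)$ onto the even entire functions of rapid decrease and exponential type less than $r$. Second,
\[
\int_0^\infty|g|^2\Delta=\frac1{2\pi}\int_0^\infty\frac{|\tilde g(k)|^2}{|\mathbf c(k)|^2}\,\dd k,\qquad
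\mathbf c(k)=\frac{\Gamma((3-\alpha)/2)\,\Gamma((1+\ii k)/2)}{2\sqrt\pi\;\Gamma((3-\alpha+\ii k)/2)},
\]
where we have simplified $\mathbf c$ by the duplication formula.

The product formula for the gamma function gives $\psi(k)=4k^2|\mathbf c(k)|^2$. By the first fact and the classical Paley--Wiener theorem, the functions $\tilde g(|\xi|)$ are exactly the transforms of the radial functions in $C_c^\infty(\B_r)$. So \eqref{kelvin} becomes
\[
\frac1{C^0(r)}=\frac1{4\pi}\inf\Big\{\int_0^r|g|^2\Delta:\ \int_0^rg\,\Delta=1\Big\}=\Big(4\pi\int_0^r\Delta\Big)^{-1},
\]
by the Cauchy--Schwarz inequality and density. This is the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bertoin} J. Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{BGR} R. M. Blumenthal, R. K. Getoor and D. B. Ray. On the distribution of first hits for the symmetric stable processes. \emph{Trans. Amer. Math. Soc.} 99 (1961), 540--554.

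\bibitem{Crum} M. M. Crum. Associated Sturm--Liouville systems. \emph{Quart. J. Math. Oxford} (2) 6 (1955), 121--127.

\bibitem{DM} H. Dym and H. P. McKean. \emph{Gaussian Processes, Function Theory, and the Inverse Spectral Problem}. Academic Press, 1976.

\bibitem{DZZ} K. Dzhaparidze, H. van Zanten and P. Zareba. Representations of isotropic Gaussian random fields with homogeneous increments. \emph{J. Appl. Math. Stoch. Anal.} (2006).

\bibitem{Fourati} S. Fourati. Krein's theory applied to fluctuations of L\'evy processes. arXiv:math/0508612.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}. Second edition, de Gruyter, 2011.

\bibitem{GS} P. Greenwood and M. Shaked. Fluctuations of random walk in $\R^d$ and storage systems. \emph{Adv. Appl. Probab.} 9 (1977), 566--587.

\bibitem{GK} T. Grzywny and M. Kwa\'snicki. Potential kernels, probabilities of hitting a ball, harmonic functions and the boundary Harnack inequality for unimodal L\'evy processes. arXiv:1611.10304.

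\bibitem{Koo} T. H. Koornwinder. Jacobi functions and analysis on noncompact semisimple Lie groups. In \emph{Special Functions: Group Theoretical Aspects and Applications}, 1--85. Reidel, 1984.

\bibitem{KMP} A. E. Kyprianou, S. Medina and J. C. Pardo. $\alpha$-stable L\'evy processes entering the half space or a slab. arXiv:2407.20394.

\bibitem{KMR} A. E. Kyprianou, M. Motala and V. Rivero. Williams' path decomposition for self-similar Markov processes in $\R^d$. arXiv:2311.02375.

\bibitem{KRS} A. E. Kyprianou, V. Rivero and W. Satitkanitkul. Deep factorisation of the stable process III: Radial excursion theory and the point of closest reach. arXiv:1706.09924.

\bibitem{Deep2} A. E. Kyprianou, V. Rivero and B. \c{S}eng\"ul. Deep factorisation of the stable process II: potentials and applications. arXiv:1511.06356.

\bibitem{LT} B. C. Levy and J. N. Tsitsiklis. A fast algorithm for linear estimation of two-dimensional isotropic random fields. \emph{IEEE Trans. Inform. Theory} 31 (1985), 635--644.

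\bibitem{Millar} P. W. Millar. A path decomposition for Markov processes. \emph{Ann. Probab.} 6 (1978), 345--348.

\bibitem{PUB} J. Pitman and G. Uribe Bravo. The convex minorant of a L\'evy process. \emph{Ann. Probab.} 40 (2012), 1636--1674.

\bibitem{RW} J. Rataj and S. Winter. On volume and surface area of parallel sets. arXiv:0905.3279.

\bibitem{Sato} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v{c}ek. \emph{Bernstein Functions}. Second edition, de Gruyter, 2012.

\bibitem{Stacho} L. L. Stach\'o. On the volume function of parallel sets. \emph{Acta Sci. Math. (Szeged)} 38 (1976), 365--374.

\bibitem{Watson} G. N. Watson. \emph{A Treatise on the Theory of Bessel Functions}. Second edition, Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
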